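\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\E{\mathbf{E}}
\def\OO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\Qcyc{\Q_{\mathrm{cyc}}}
\def\Dcris{D_{\mathrm{cris}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\title[The Iwasawa $\mu$-invariants of newforms of higher weight]{A uniform bound for the Iwasawa $\mu$-invariants\\ of newforms of higher weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conjectures going back to Greenberg and to Coates and Sujatha predict that the Selmer groups of a newform over the cyclotomic $\Z_p$-extension of $\Q$ have $\mu$-invariant zero. We prove a bound for these invariants, independent of $p$, in every even weight $k$. For a newform with rational coefficients and without complex multiplication, the bound is $\mu\le 2k-3$ for the central twist and all but finitely many $p$. It holds for the fine Selmer group whether or not $p$ is ordinary, and for the full Selmer group and the $p$-adic $L$-function when $p$ is ordinary. We do not prove vanishing.
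\end{abstract}

\maketitle

\section{Introduction}

Let $\Qcyc=\bigcup_n\Q_n$ be the cyclotomic $\Z_p$-extension of $\Q$. The $p$-parts of class groups and of Tate--Shafarevich groups along this tower are governed by torsion modules over a power series ring. The $\mu$-invariant of such a module is positive exactly when the corresponding $p$-ranks grow in proportion to $[\Q_n:\Q]$. Ferrero and Washington \cite{FW} showed that this does not happen for class groups of abelian fields. For elliptic curves the expectation is as follows; see \cite[Conjecture 1.11]{Gr} and \cite[Conjecture A]{CS}.

\begin{conj}\label{conj}
Let $E/\Q$ be an elliptic curve and $p$ an odd prime.
\begin{enumerate}
\item \textup{(Greenberg)} If $p$ is good ordinary and $E[p]$ is irreducible, then the dual Selmer group of $E$ over $\Qcyc$ has $\mu=0$.
\item \textup{(Coates--Sujatha)} The dual fine Selmer group of $E$ over $\Qcyc$ has $\mu=0$.
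\end{enumerate}
\end{conj}

Both statements are expected for newforms of any weight. In weight two there has been much progress when the form is fixed and $p$ is large, starting from the bound $\mu\le1$ of Chakravarthy \cite{Cha}. This paper treats higher weight, including the non-ordinary primes.

Let $f$ be a newform of even weight $k$, of any level and character, with coefficient field $K$. For a prime $\p\mid p$ of $K$ put $d_\p=[K_\p:\Q_p]$. Let $Y_\p$ be the dual fine Selmer group over $\Qcyc$ of the central twist of $f$. If $\p$ is ordinary, let $X_\p$ be the dual Selmer group and $\mu^{\mathrm{an}}_\p$ the $\mu$-invariant of the $p$-adic $L$-function of the same twist. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
The following hold for all but finitely many primes $p$.
\begin{enumerate}
\item We have
\[ \sum_{\p\mid p,\ \p\ \mathrm{ordinary}} d_\p\,\mu^{\mathrm{an}}_\p\le(2k-3)[K:\Q]. \]
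\item If $f$ does not have complex multiplication, then
\[ \sum_{\p\mid p} d_\p\,\mu(Y_\p)\le(2k-3)[K:\Q]. \]
This remains true if $Y_\p$ is replaced by $X_\p$ at every ordinary $\p$.
\end{enumerate}
In particular, for $f$ without complex multiplication, $\mu(Y_\p)$ is bounded as $\p$ runs over all primes of $K$.
\end{thm}

The case of most interest is $L(f,k/2)=0$, where the value of the $p$-adic $L$-function at the trivial character gives no information. For instance, the level one cusp forms of weights $18$, $22$ and $26$ have root number $-1$, and the theorem gives $\mu\le33$, $41$ and $49$ for large $p$.

The theorem falls short of Conjecture~\ref{conj} and of its analogue for newforms: it gives a bound rather than vanishing, and the explicit bound omits finitely many primes. For $k=2$ sharper results are known \cite{GZ,PT}. To our knowledge it is new for $k\ge4$.

\subsection{Strategy}
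We follow the plan of \cite{Cha}, which is to find a sum of modular symbols that is divisible by $p^\mu$, is nonzero, and is not too large. As in \cite{HY,GZ}, we use the difference of two coefficients of one Mazur--Tate element. As in \cite{PT}, we handle all primes above $p$ together by taking a norm.

Two further points arise in higher weight. First, at a non-ordinary prime the $p$-adic $L$-function is unbounded, so the divisibility needs another source. We obtain it from Kato's zeta element, by bounding the denominators of the dual exponential map with Wach modules. The bound exactly matches the power of the conductor in Birch's formula, which is why both parts of the theorem have the same constant. Second, modular symbols of denominator $q$ now have size about $q^{k/2-1}$. We therefore cannot let the layer grow with $p$, as is done in \cite{GZ}, and we work at conductor $p^4$.

\subsection{Related Work}
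Geng and Zhai \cite{GZ} proved both parts of Conjecture~\ref{conj} for all but finitely many $p$. Pa\c{s}ol and \c{T}urca\c{s} \cite{PT} showed, for newforms of weight two and large $p$, that the sum in Theorem~\ref{thm:main}(1) is less than $[K:\Q]$. He and Yan \cite{HY} proved the analytic form of Greenberg's conjecture at $p=2,3$, and reduced it at other primes to a conjecture on cusps of noncongruence covers. For the residually reducible case see the preprint \cite{LY}.

Emerton, Pollack and Weston \cite{EPW} showed that $\mu=0$ propagates in Hida families. This does not give Theorem~\ref{thm:main}, because the weight two member of the family through $f$ changes with $p$.

Wach modules were applied to non-ordinary modular forms by Lei, Loeffler and Zerbes \cite{LLZ}; see \cite{GL} for their relation to Mazur--Tate elements when $k\le p+1$. Non-vanishing of cyclotomic twists uniformly in $p$ goes back to Chinta \cite{Chi}, building on Rohrlich \cite{Ro}, and the conductor $p^4$ is reached in \cite{CN}. We claim no novelty for that threshold, but include a short proof valid in every even weight.

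\section{Preliminaries}\label{sec:prelim}

Write $f=\sum a_m e(mz)$, where $e(z)=e^{2\pi iz}$. Let $N$ be the level, $h=k/2$, $\OO$ the ring of integers of $K$, and $f^*=\sum\overline{a_m}e(mz)$. The phrase ``$p$ is large'' and all implied constants may depend on $f$.

We always assume that $p>k+1$, that $p\nmid N$, and that $p$ is unramified in $K$. Thus $p$ is a uniformizer of $\OO_\p$, and we normalize $v_\p(p)=1$. Put $\zeta_q=e(1/q)$ and $\Lambda=\OO_\p[[\Gal(\Qcyc/\Q)]]$. Let $\Delta$ be the torsion subgroup of $\Z_p^\times=\Gal(\Q(\zeta_{p^\infty})/\Q)$. For a finitely generated torsion $\Lambda$-module $M$, the invariant $\mu(M)$ is the length of its localization at $p\Lambda$. A \emph{wild} character is a nontrivial Dirichlet character whose order and conductor are both powers of $p$.

\subsection*{The algebraic side}
Let $V_\p(f^*)$ be the Galois representation of $f^*$, in the cohomological normalization of \cite{Ka}. Fix an $\OO$-lattice in the Betti realization of $f^*$. For large $p$ it gives a Galois stable lattice $T\subset V=V_\p(f^*)(h)$. Put $A=\Hom(T,\Q_p/\Z_p(1))$; this is a quotient of $V_\p(f)(h)$ by a lattice. We define $Y_\p$ as the Pontryagin dual of
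\[ \ker\Big(H^1(\Q_\Sigma/\Qcyc,A)\to\prod_{w\mid Np}H^1(\Q_{\mathrm{cyc},w},A)\Big), \]
where $\Q_\Sigma$ is the maximal extension unramified outside $Np\infty$. If $\p$ is ordinary, that is, $v_\p(a_p)=0$, then $X_\p$ is the dual of the ordinary Selmer group of $A$ over $\Qcyc$. By \cite{Ka} both modules are finitely generated and torsion. At the finitely many excluded primes, $Y_\p$ is defined in the same way from any stable lattice, and is again torsion.

\subsection*{The analytic side}
For integers $a$ and $q\ge1$ put
\[ \Phi_f(a,q)=\frac{(-2\pi i)^h}{(h-1)!}\int_{a/q}^{i\infty}f(z)(qz-a)^{h-1}\,dz. \]
This depends only on $a$ modulo $q$. By the theorems of Manin and Shimura \cite{Ma,Sh}, there are elements $[a,q]\in\OO$ and periods $\Omega_\sigma\in\C^\times$, one for each embedding $\sigma:K\to\C$, such that for all $a$, $q$ and $\sigma$
\begin{equation}\label{eq:symbols}
\sigma([a,q])=\frac{\Phi_{f^\sigma}(a,q)+\Phi_{f^\sigma}(-a,q)}{2\Omega_\sigma}.
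\end{equation}
We fix these periods, and write $\Omega$ for the one attached to the given embedding $K\subset\C$. Another choice multiplies all the symbols by one element of $K^\times$, which has no effect at large $p$. For an even primitive character $\chi$ modulo $q$, Birch's formula \cite[\S I.8]{MTT} reads
\begin{equation}\label{eq:birch}
\theta(\chi):=\sum_{a\bmod q}\chi(a)[a,q]=q^{h-1}\tau(\chi)\frac{L(f,\overline\chi,h)}{\Omega},
\end{equation}
where $\tau(\chi)=\sum_a\chi(a)\zeta_q^a$.

Suppose $\p$ is ordinary, and let $\alpha$ be the unit root of the Hecke polynomial at $p$. For large $p$ there is an element $\mathcal L_\p\in\Lambda$ with
\begin{equation}\label{eq:interp}
\chi(\mathcal L_\p)=\alpha^{-n}\theta(\chi)
\end{equation}
for every wild character $\chi$ of conductor $p^n$ \cite[\S\S I.10--I.14]{MTT}. We put $\mu^{\mathrm{an}}_\p=\mu(\Lambda/\mathcal L_\p)$.

\subsection*{Iwasawa Main Conjecture}
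We use only the divisibility proved by Kato. Let $\mathbf H^i$ be the $\Delta$-invariant part of $\varprojlim_nH^i(\Z[\zeta_{p^n},1/p],T)$. The de Rham comparison isomorphism identifies $\mathrm{Fil}^0\Dcris(V)$ with $K_\p f^*$.

\begin{thm}[Kato]\label{thm:kato}
Suppose that $f$ does not have complex multiplication. There is $c\in K^\times$ such that the following hold for all large $p$ and all $\p\mid p$. The $\Lambda$-module $\mathbf H^1$ is free of rank one, and it contains a nonzero element $z=(z_n)_n$ with these properties.
\begin{enumerate}
\item We have $\exp^*(z_n)=x_nf^*$ with $x_n\in K\otimes\Q(\zeta_{p^n})$. For $\chi$ wild of conductor $p^n$,
\[ \sum_{b\bmod p^n}\chi(b)\sigma_b(x_n)=c\,\frac{L(f,\chi,h)}{\Omega},\qquad\text{where }\sigma_b(\zeta_{p^n})=\zeta_{p^n}^b. \]
\item We have $\mu(Y_\p)\le\mu(\mathbf H^1/\Lambda z)$.
\end{enumerate}
If $\p$ is ordinary, then also $\mu(X_\p)\le\mu^{\mathrm{an}}_\p$.
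\end{thm}

These statements are contained in \cite[Theorems 12.4, 12.5 and 17.4]{Ka}. The hypothesis made there on the Galois image holds for large $p$ by Ribet's theorem \cite{Ri}. Kato's periods agree with ours up to factors which are units at large $p$. He states (2) for $\mathbf H^2$, which by Poitou--Tate duality differs from $Y_\p$ by finitely generated $\Z_p$-modules.

\section{A sufficient condition for a bound on $\mu$}

\begin{dfn}
For $n\ge2$ and $a\in(\Z/p^n\Z)^\times$ put $S_n(a)=\sum_{\eta\in\Delta}[\eta a,p^n]$. A \emph{difference of level $n$} is an element $S_n(a)-S_n(a')\in\OO$ with $a\equiv a'\pmod{p^{n-1}}$.
\end{dfn}

The aim of this section is the following criterion.

\begin{prop}\label{prop:criterion}
Let $p$ be large, let $\p\mid p$, and let $D$ be a difference of level $n\ge2$.
\begin{enumerate}
\item If $\p$ is ordinary, then $\mu^{\mathrm{an}}_\p\le v_\p(D)$.
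\item If $f$ does not have complex multiplication, then $\mu(Y_\p)\le v_\p(D)$.
\end{enumerate}
\end{prop}

Part (2) rests on a local estimate, which makes no assumption on $a_p$.

\begin{lem}\label{lem:exp}
Let $p$ be large, let $(u_m)_m\in\varprojlim_mH^1(\Q_p(\zeta_{p^m}),T)$, and let $q=p^n$ with $n\ge1$. Then
\[ \exp^*(u_n)\in q^{-h}\,\OO_\p[\zeta_q]\,f^*. \]
\end{lem}

\begin{proof}
The lattice $W=T(h-1)$ is crystalline at $p$ with Hodge--Tate weights $0$ and $k-1$, where the cyclotomic character has weight $1$. Let $\mathbf N$ be its Wach module \cite{Be2}. It is a free $\Z_p[[\pi]]$-module, and $\Z_p^\times$ acts trivially on $\mathbf N/\pi\mathbf N$. Put $t=\log(1+\pi)$. Since the weights are non-negative, the following hold (see \cite{Be2} or \cite{LLZ}).
\begin{itemize}
\item We have $\mathbf N\subset\Z_p[[\pi]]\,\varphi(\mathbf N)$.
\item We have $\mathbf N\subset\mathcal B\otimes\Dcris(W)$, compatibly with $\varphi$ and $\Z_p^\times$, where $\mathcal B$ is the ring of analytic functions on $|\pi|<1$.
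\item Setting $\pi=0$ identifies $\mathbf N/\pi\mathbf N$ with a lattice $M\subset\Dcris(W)$.
\end{itemize}
As $p>k+1$, the lattice $M$ is the Fontaine--Laffaille module of $W$ \cite[\S V.2]{Be2}. For large $p$, the integral comparison theorem identifies it with the completion of the integral de Rham realization of $f^*$ \cite[\S1]{DFG}. That realization is a fixed finitely generated $\OO$-module. Hence for large $p$
\begin{equation}\label{eq:line}
M\cap K_\p f^*=\OO_\p f^*.
\end{equation}

We first show that elements of $\mathbf N$ have integral Taylor coefficients in degrees less than $p-1$. Let $R=\Z_p[[\pi]]/(\pi^{p-1})=\Z_p[t]/(t^{p-1})$, and view $\overline{\mathbf N}=\mathbf N/\pi^{p-1}\mathbf N$ inside $\bigoplus_{0\le j<p-1}t^j\Dcris(W)$. An element $\eta\in\Delta$ acts on the $j$-th summand by $\eta^j$. So averaging over $\Delta$ is the projection to the constant term. This averaging preserves $\overline{\mathbf N}$, and therefore $M\subset\overline{\mathbf N}$. By Nakayama's lemma,
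\begin{equation}\label{eq:taylor}
\overline{\mathbf N}=R\otimes M.
\end{equation}

By Fontaine's description of Iwasawa cohomology, the twist of $(u_m)_m$ by $\Z_p(h-1)$ corresponds to an element $y$ of the $(\varphi,\Gamma)$-module of $W$ with $\psi(y)=y$. The eigenvalues of $\varphi$ on $\Dcris(W)$ have complex absolute value $p^{(1-k)/2}\ne1$, so $W[1/p]$ has no quotient isomorphic to $\Q_p$. Hence $y\in\mathbf N$, by \cite[Theorem A.3]{Be1}. Define
\[ \iota_n:\mathcal B\otimes\Dcris(W)\to\Q_p(\zeta_q)[[t]]\otimes\Dcris(W),\qquad g\otimes v\mapsto g(\zeta_qe^{t/q}-1)\otimes\varphi^{-n}v. \]
The explicit reciprocity law \cite[Theorem II.6]{Be1}, applied to $T=W(1-h)$, states that $q\exp^*(u_n)$ is the coefficient of $t^{h-1}$ in $\iota_n(y)$.

Iterating the inclusion $\mathbf N\subset\Z_p[[\pi]]\varphi(\mathbf N)$, write $y=\sum_sg_s\,\varphi^n(\nu_s)$ with $g_s\in\Z_p[[\pi]]$ and $\nu_s\in\mathbf N$. Then
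\[ \iota_n(y)=\sum_s g_s(\zeta_qe^{t/q}-1)\cdot\nu_s\big|_{\pi=e^t-1}. \]
Let $j\le h-1$, so that $j<p-1$. The coefficient of $t^j$ in the first factor is
\[ \frac{(\partial^jg_s)(\zeta_q-1)}{q^j\,j!}\in q^{-j}\Z_p[\zeta_q],\qquad\partial=(1+\pi)\frac{d}{d\pi}. \]
The coefficient of $t^j$ in the second factor lies in $M$, by \eqref{eq:taylor}. So $\exp^*(u_n)\in q^{-h}\Z_p[\zeta_q]\otimes M$. It also lies in $\Q_p(\zeta_q)\otimes K_\p f^*$, and \eqref{eq:line} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\mu$ denote $\mu^{\mathrm{an}}_\p$ in case (1) and $\mu(Y_\p)$ in case (2). Let $\chi$ be wild of conductor $q=p^n$. We claim that
\begin{equation}\label{eq:div}
\theta(\chi)\in p^\mu\OO_\p[\zeta_q].
\end{equation}
In case (1) this follows from \eqref{eq:interp}.

In case (2), Theorem~\ref{thm:kato}(2) and the freeness of $\mathbf H^1$ give $z\in p^\mu\mathbf H^1$. Lemma~\ref{lem:exp}, applied to $p^{-\mu}z$, then gives $x_n\in p^\mu q^{-h}\OO_\p[\zeta_q]$. Since $\sum_b\overline\chi(b)\sigma_b(\zeta_q^a)=\chi(a)\tau(\overline\chi)$ for every integer $a$, Theorem~\ref{thm:kato}(1) yields
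\[ c\,\frac{L(f,\overline\chi,h)}{\Omega}\in p^\mu q^{-h}\tau(\overline\chi)\,\OO_\p[\zeta_q]. \]
Multiply by $q^{h-1}\tau(\chi)$ and use \eqref{eq:birch}. As $\tau(\chi)\tau(\overline\chi)=q$ and $c$ is a unit at large $p$, we obtain \eqref{eq:div}.

Now put $\gamma=1+p$ and $P(U)=\sum_{0\le i<p^{n-1}}S_n(\gamma^i)U^i$, so that $\theta(\chi)=P(\chi(\gamma))$. Let $\Psi$ be the $p^{n-1}$-th cyclotomic polynomial. Because $K_\p/\Q_p$ is unramified, the ring of integers of $K_\p(\chi(\gamma))$ is $\OO_\p[U]/(\Psi)$. Hence \eqref{eq:div} says that $\Psi$ divides $P$ modulo $p^\mu$. A multiple of $\Psi$ of degree less than $p^{n-1}$ has coefficients that depend only on $i$ modulo $p^{n-2}$. Thus $S_n(\gamma^i)\equiv S_n(\gamma^{i'})\pmod{p^\mu}$ whenever $\gamma^i\equiv\gamma^{i'}\pmod{p^{n-1}}$. Since $S_n$ is $\Delta$-invariant, $p^\mu$ divides $D$ in $\OO_\p$.
\end{proof}

It remains to produce a nonzero difference of small norm.

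\begin{thm}\label{thm:small}
For all large $p$ there is a difference $D$ of level $4$ with
\[ 0<|\mathrm N_{K/\Q}(D)|<p^{(2k-3)[K:\Q]+1}. \]
\end{thm}

We prove this in the next three sections.

\section{The size of modular symbols}

In weight two the next estimate is obtained in \cite{Cha} from continued fractions. In general it is convenient to integrate along the geodesic.

\begin{prop}\label{prop:size}
If $(a,q)=1$, then $|\sigma([a,q])|\ll q^{h-1}\log(2q)$ for every embedding $\sigma:K\to\C$.
\end{prop}

\begin{proof}
Put $F(z)=(\operatorname{Im}z)^h|f^\sigma(z)|$. As $g$ runs over $\mathrm{SL}_2(\Z)$, the functions $f^\sigma|_kg$ form a finite set of cusp forms. So $F(z)\ll\min(1,1/\operatorname{Im}(gz))$, uniformly in $g$ and $z$. Apply this at $z=a/q+iy$, first with $g=1$, and then with an element $g$ sending $a/q$ to $\infty$. In the second case $\operatorname{Im}(gz)=1/(q^2y)$. We obtain
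\[ |\Phi_{f^\sigma}(a,q)|\ll q^{h-1}\int_0^\infty\min\big(1,\,y^{-1},\,q^2y\big)\frac{dy}y=q^{h-1}(2+2\log q). \]
Now use \eqref{eq:symbols}.
\end{proof}

\section{A non-vanishing proposition}

In this section $q=p^4$, and $\mathcal X$ is the set of the $p^3-p^2$ wild characters of conductor $q$. We write $\E$ for the mean over $\chi\in\mathcal X$.

\begin{prop}\label{prop:nonvan}
For all large $p$ there is $\chi\in\mathcal X$ with $L(f,\chi,h)\ne0$.
\end{prop}

We compute a mollified first moment, as in \cite{Chi}. This requires two lemmas on averages over $\mathcal X$.

\begin{lem}\label{lem:count}
Fix $\delta,\varepsilon>0$. For $Z\ge p^\delta$,
\[ \sum_{1\le m\le Z}|\E\,\chi(m)|\ll_{\delta,\varepsilon}Z^{2/5+\varepsilon}+Zp^{-3}. \]
\end{lem}

\begin{proof}
Let $H_j=\{m:m^{p-1}\equiv1\bmod p^j\}$, a union of $p-1$ classes modulo $p^j$. By orthogonality,
\[ \E\,\chi(m)=\frac{p\,\mathbf 1_{H_4}(m)-\mathbf 1_{H_3}(m)}{p-1}. \]
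The term with $H_3$ contributes at most $1+Z/p^3$. Let $B$ be the number of elements of $H_4$ in $[1,Z]$. Clearly $B\le p(1+Z/p^4)$, which suffices if $Z>p^5$.

Otherwise write $Z=p^x$ and put $r=\lfloor5/x\rfloor$. Then $1\le r\le5/\delta$ and $5/2\le rx\le5$. A product of $r$ elements of $H_4\cap[1,Z]$ lies in $H_4\cap[1,Z^r]$. By the divisor bound, $B^r\ll Z^{r\varepsilon}p(1+Z^r/p^4)$. Hence
\[ B\ll Z^\varepsilon\big(Z^{1/(rx)}+Z^{1-3/(rx)}\big)\ll Z^{2/5+\varepsilon}.\qedhere \]
\end{proof}

The second lemma uses the bound of Bourgain and Chang \cite{BC} for Heilbronn-type sums.

\begin{thm}[Bourgain--Chang]\label{thm:BC}
There is an absolute constant $\delta_0\in(0,1)$ such that, for all sufficiently large primes $p$ and all $b$ prime to $p$,
\[ \Big|\sum_{\eta\in\Delta}e(b\eta/p^4)\Big|\le p^{1-\delta_0}. \]
\end{thm}

\begin{lem}\label{lem:gauss}
For $b$ prime to $p$ we have $\E\big(\chi(b)\tau(\chi)^2/q\big)\ll p^{-1-\delta_0}$.
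\end{lem}

\begin{proof}
An imprimitive character modulo $q$ has Gauss sum zero. So we may sum over all $p^3$ characters modulo $q$ that are trivial on $\Delta$, and we get
\[ \sum_{\chi\in\mathcal X}\chi(b)\tau(\chi)^2=p^3\sum_{\substack{x,y\bmod q\\ bxy\in\Delta}}e\Big(\frac{x+y}q\Big)=p^5\sum_{\substack{y\bmod q\\ by^2\in\Delta}}e\Big(\frac{2y}q\Big). \]
The second equality is the evaluation of Kloosterman sums to a square modulus \cite[Lemma 12.2]{IK}. The group $(\Z/q\Z)^\times/\Delta$ has odd order, so the last sum runs over a single coset of $\Delta$. Apply Theorem~\ref{thm:BC} and divide by $q(p^3-p^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonvan}]
Put $\lambda(m)=a_mm^{-(k-1)/2}$, and let $\rho$ be the Dirichlet inverse of $\lambda$. By Deligne's bound, $|\lambda(m)|$ and $|\rho(m)|$ are at most the number of divisors of $m$. Let
\[ G(y)=\frac1{(h-1)!}\int_{2\pi y}^\infty e^{-u}u^{h-1}\,du. \]
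This function is decreasing, decays exponentially, and satisfies $G(y)=1+O(y)$.

The twist $f\otimes\chi$ has level $Nq^2$ and root number $w(\chi)=\xi\,\chi(N)\tau(\chi)^2/q$, where $|\xi|=1$ and $\xi$ does not depend on $\chi\in\mathcal X$. For positive $Q_1,Q_2$ with $Q_1Q_2=Nq^2$, the approximate functional equation \cite[Theorem 5.3]{IK} gives
\begin{equation}\label{eq:afe}
L(f,\chi,h)=\sum_m\frac{\lambda(m)\chi(m)}{\sqrt m}G\Big(\frac m{Q_1}\Big)+w(\chi)\sum_m\frac{\overline{\lambda(m)\chi(m)}}{\sqrt m}G\Big(\frac m{Q_2}\Big).
\end{equation}
Take $\delta=\delta_0/3$ and
\[ J=p^\delta,\qquad Q_1=p^{6-3\delta},\qquad Q_2=Np^{2+3\delta},\qquad\mathcal M(\chi)=\sum_{a\le J}\frac{\rho(a)\chi(a)}{\sqrt a}. \]
We show that $\E\big(\mathcal M(\chi)L(f,\chi,h)\big)\to1$ as $p\to\infty$. Below, $\varepsilon>0$ is fixed and small in terms of $\delta$.

The first sum in \eqref{eq:afe} contributes $\sum_mc(m)m^{-1/2}\,\E\,\chi(m)$, where
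\[ c(m)=\sum_{a\mid m,\ a\le J}\rho(a)\lambda(m/a)\,G\Big(\frac m{aQ_1}\Big). \]
For $m\le J$ the condition $a\le J$ is automatic, so $c(m)=\mathbf 1_{m=1}+O(m^\varepsilon J/Q_1)$. These terms contribute $1+o(1)$. For $m>J$ we use $c(m)\ll m^\varepsilon G(m/(JQ_1))$. Summing over dyadic ranges with Lemma~\ref{lem:count}, we find that these terms contribute
\[ \ll J^{-1/10+2\varepsilon}+(JQ_1)^{1/2+\varepsilon}p^{-3}. \]
This is $o(1)$, because $JQ_1=p^{6-2\delta}$.

In the second sum of \eqref{eq:afe}, and in $\mathcal M$, only $m$ and $a$ prime to $p$ occur. Lemma~\ref{lem:gauss}, with $b\equiv Na/m\pmod q$, bounds the contribution by
\[ \ll p^{-1-\delta_0}(JQ_2)^{1/2+\varepsilon}\ll p^{-\delta+4\varepsilon}=o(1).\qedhere \]
\end{proof}

\section{Proofs of Theorems~\ref{thm:small} and~\ref{thm:main}}

Let $p$ be large. The set $\mathcal X$ is stable under complex conjugation. So Proposition~\ref{prop:nonvan} and \eqref{eq:birch} give a wild character $\chi$ of conductor $p^4$ with
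\[ \sum_{a\in(\Z/p^4\Z)^\times}\chi(a)S_4(a)=(p-1)\theta(\chi)\ne0. \]
Since $\chi$ is primitive, $S_4(a)$ cannot depend only on $a$ modulo $p^3$. Hence some difference $D$ of level $4$ is nonzero. It is a signed sum of $2(p-1)$ symbols of denominator $p^4$. By Proposition~\ref{prop:size}, for every embedding $\sigma$,
\[ |\sigma(D)|\ll p\cdot p^{4(h-1)}\log p=p^{2k-3}\log p. \]
With $d=[K:\Q]$, it follows that $|\mathrm N_{K/\Q}(D)|\ll p^{(2k-3)d}(\log p)^d$. For large $p$ this norm is less than $p^{(2k-3)d+1}$, which proves Theorem~\ref{thm:small}.

The norm of $D$ is a nonzero integer, so
\[ \sum_{\p\mid p}d_\p v_\p(D)=v_p\big(\mathrm N_{K/\Q}(D)\big)\le(2k-3)d. \]
Every term on the left is non-negative. Proposition~\ref{prop:criterion} now gives the two displayed inequalities of Theorem~\ref{thm:main}. If $f$ has no complex multiplication and $\p$ is ordinary, then $\mu(X_\p)\le\mu^{\mathrm{an}}_\p\le v_\p(D)$ by Theorem~\ref{thm:kato}, which gives the version with $X_\p$. Finally, $\mu(Y_\p)$ is finite at each of the finitely many remaining primes, so it is bounded over all $\p$. \qed

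\end{document}
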